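# A short proof of Pushnitski's formula for the spectral shift function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushnitski's theorem expresses the spectral shift function of a pair $f(H),f(H_0)$ as an averaged index built from the sandwiched resolvent of $H_0$. The original proof develops a theory of spectral flow for unitary operators. We deduce the theorem from an elementary inequality for the number of positive eigenvalues of a Hermitian block matrix.

## 1. Introduction

### The theorem

All Hilbert spaces are separable, and $\mathfrak S_1$, $\mathfrak S_2$ denote the trace and Hilbert–Schmidt classes. Let $H_0$ be self-adjoint in $\mathcal H$, and put $R_0(z)=(H_0-z)^{-1}$ and $\Lambda=|H_0|+I$. Call $(H_0,G,J)$ *admissible* if

- $G$ acts from $\mathcal H$ to a Hilbert space $\mathcal K$, $\operatorname{Dom}G\supset\operatorname{Dom}\Lambda^{1/2}$, and $K=G\Lambda^{-1/2}$ is compact;
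- $J$ is bounded and self-adjoint on $\mathcal K$, with bounded inverse.

Put $T(z)=K\Lambda R_0(z)K^*$; formally, this is $GR_0(z)G^*$. For nonreal $z$ the operator $J^{-1}+T(z)$ is invertible, and the self-adjoint operator $H=H_0+G^*JG$ is defined by
$$
(H-z)^{-1}-R_0(z)=-(GR_0(\bar z))^*\,(J^{-1}+T(z))^{-1}\,GR_0(z); \tag{1}
$$
see [Y, §§1.9–1.10]. For bounded $G$ this is the ordinary sum. No semiboundedness is assumed.

Write $\Xi(L)=E_L((-\infty,0))$. For orthogonal projections with compact difference, put
$$
\operatorname{index}(P,Q)=\dim(\operatorname{Ran}P\cap\ker Q)-\dim(\ker P\cap\operatorname{Ran}Q).
$$
For a compact operator $T$ on $\mathcal K$ and $t\in\mathbb R$, define
$$
L_t=J^{-1}+\operatorname{Re}T+t\operatorname{Im}T,\qquad
N(t;T,J)=\operatorname{index}\bigl(\Xi(L_t),\Xi(J^{-1})\bigr).
$$

Let $\Omega\supset\sigma(H_0)\cup\sigma(H)$ be a Borel set and $f:\Omega\to\mathbb R$ a Borel function. We say that **(F) holds at $\lambda$** if $\lambda$ is interior to $\Omega$, the derivative $f'(\lambda)$ exists and is positive, and for every $\eta>0$
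$$
\inf\{\operatorname{sign}(x-\lambda)\,(f(x)-f(\lambda)) : x\in\Omega,\ |x-\lambda|>\eta\}>0. \tag{2}
$$

**Theorem.** *Let $(H_0,G,J)$ be admissible and $f(H)-f(H_0)\in\mathfrak S_1$. For almost every $\lambda$ at which (F) holds and the norm limit $T(\lambda+i0)$ exists, Krein's spectral shift function satisfies*
$$
\xi(f(\lambda);f(H),f(H_0))=\frac1\pi\int_{\mathbb R}N(t;T(\lambda+i0),J)\,\frac{dt}{1+t^2}, \tag{3}
$$
*and the integral converges absolutely. In particular, if $\delta$ is an open interval, $GE_{H_0}(\delta)\in\mathfrak S_2$, and (F) holds on $\delta$, then (3) holds for almost every $\lambda\in\delta$.*

The last assertion is the main theorem of [P2] (Theorem 7.6 in the arXiv version, whose numbering we use).

**On the hypothesis (2).** Assumption 1.1 of [P2] has $|f(x)-f(\lambda)|$ in (2). The introduction of that paper also adopts the convention that $f$ is nondecreasing, and then the two conditions are identical. They also agree when $\Omega$ is an interval and $f$ is continuous.

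The sign information is used in [P2, Lemma 7.8], and the theorem is false without it. Take
$$
\mathcal H=\mathcal K=\mathbb C,\quad H_0=-2,\quad G=2,\quad J=1,\quad H=2,\quad \delta=(-1,1),\quad \Omega=\delta\cup\{\pm2\}.
$$
Let $f(x)=x$ on $\delta$ and $f(\pm2)=2$. The unsigned condition holds on $\delta$, and the left side of (3) is $0$. The right side is $1$, because $1+T(\lambda)=(\lambda-2)/(\lambda+2)<0$.

### Previous work

Pushnitski [P1] proved (3) for perturbations of definite sign, both in the trace class case and for semibounded operators with $f$ a power of the resolvent. Gesztesy and Makarov [GM] proved it for trace class perturbations of arbitrary sign, with $f(x)=x$.

The general theorem is due to Pushnitski [P2]. His proof constructs a covering space over a metric space of spectra of unitary operators and defines a spectral flow $\mu$ by lifting paths. It identifies $\mu$ with the index, relates $\mu$ to the perturbation determinant, and proves the invariance of $\mu$ by a homotopy of paths.

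Azamov [A] gave a simpler proof of the relation between $\mu$ and $\xi$ for trace class perturbations. Azamov, Daniels and Tanaka [ADT] reconstructed the unitary spectral flow by continuous enumeration of eigenvalues. Azamov and Daniels [AD] studied $\mu$ for a class of bounded, resolvent comparable perturbations. I know of no proof of the general theorem other than that of [P2].

### What is new

For matrices, the index is an eigenvalue count:
$$
N(\tan\theta;T(i),J)=n_+\begin{pmatrix}H-\tan\theta&\sec\theta\\ \sec\theta&-H_0-\tan\theta\end{pmatrix}-\dim\mathcal H .
$$
Here $n_\pm$ denotes the number of positive or negative eigenvalues. The factorisation $G^*JG$ does not appear on the right, so two different perturbations can be compared directly. This gives a dimension-free inequality (Lemma 2), which passes to operators by approximation (Proposition 4). Rescaling it at $\lambda$ shows that the integrand of (3) is the same for $(H,H_0)$ and for $(f(H),f(H_0))$.

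This argument replaces the spaces of spectra, the covering, the Lidskii-type estimates, the scattering-matrix families and the function $\mu$ of [P2]. No result of [P1], [P2] or [GM] is assumed. The trace class case is reproved in §6.

Several ingredients have known sources. Computing two Schur complements is the usual route to the Birman–Schwinger principle; compare [KMS]. Opening a gap by doubling is familiar from superconductivity; see [KMM]. Lemma 2 is a crossing-form computation in the sense of [RS]. The elementary estimates (7) and (8) correspond to [P2, Lemmas 7.9 and 7.8].

## 2. Standard facts

We use the analytic Fredholm theorem, Fatou's theorem, Rellich's theorem on analytic families of Hermitian matrices [K, Ch. II, §6], and the following two classical results.

**Boundary values** (Birman–Entina; [Y, Theorems 6.1.5 and 6.1.9]). If $Y\in\mathfrak S_2$, then for almost every $\lambda$ the operator $YR_0(\lambda+iy)Y^*$ converges in norm as $y\downarrow0$, and its imaginary part converges in $\mathfrak S_1$.

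**Krein's formula** ([Y, Ch. 8]). If $V=V^*\in\mathfrak S_1$, then for almost every $\lambda$
$$
\pi\,\xi(\lambda;H_0+V,H_0)=\lim_{y\downarrow0}\arg\det(I+VR_0(\lambda+iy)),
$$
where the argument is continuous in $y$ and tends to $0$ as $y\to\infty$.

We also record the basic properties of $N$. Since $L_t-J^{-1}$ is compact, there is an interval $(-\eta,0)$ containing no spectrum of $L_t$ or $J^{-1}$. Thus $\Xi(L_t)$ and $\Xi(J^{-1})$ are obtained by applying the same continuous function to these operators. Their difference is therefore compact, and $N$ is well defined.

Call $t$ *regular* for $(T,J)$ if $L_t$ is invertible.

**(N1)** If $t$ is regular, small changes of $t$, $T$ and $J$ in norm preserve regularity and the value of $N(t;T,J)$.

Indeed, $\Xi$ is norm continuous at invertible operators. Also, $\operatorname{index}(P,Q)$ is the Fredholm index of $Q:\operatorname{Ran}P\to\operatorname{Ran}Q$ and is locally constant in $(P,Q)$ [ASS].

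**(N2)** If $J^{-1}+T$ is invertible, all $t$ outside a discrete set are regular.

This is the analytic Fredholm theorem for the family $L_\tau$, $\tau\in\mathbb C$, since $L_i=J^{-1}+T$.

## 3. Two lemmas on matrices

In this section all spaces are finite dimensional, and $d=\dim\mathcal H$. For $|\theta|<\pi/2$, define on $\mathcal H\oplus\mathcal H$
$$
X=\begin{pmatrix}H&0\\0&-H_0\end{pmatrix},\qquad
S_\theta=\begin{pmatrix}-\tan\theta&\sec\theta\\ \sec\theta&-\tan\theta\end{pmatrix}.
$$
Direct differentiation gives
$$
\frac{d}{d\theta}S_\theta=-\tfrac12(I+S_\theta^2). \tag{4}
$$

**Lemma 1.** $N(\tan\theta;T(i),J)=n_+(X+S_\theta)-d$.

*Proof.* Put $t=\tan\theta$, $D=(H_0\oplus(-H_0))+S_\theta$ and $\widehat G=(G\ \ 0)$. Then $X+S_\theta=D+\widehat G^*J\widehat G$. Diagonalising $H_0$ splits $D$ into $d$ blocks
$$
\begin{pmatrix}x-t&\sqrt{1+t^2}\\ \sqrt{1+t^2}&-x-t\end{pmatrix},\qquad x\in\sigma(H_0).
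$$
Each block has determinant $-(x^2+1)$, so $D$ is invertible and $n_+(D)=d$. The upper left entry of the inverse block is
$$
\frac{x+t}{x^2+1}=\operatorname{Re}\frac1{x-i}+t\operatorname{Im}\frac1{x-i}.
$$
Hence $J^{-1}+\widehat GD^{-1}\widehat G^*=L_t$, where $L_t$ is formed from $T(i)$.

Now count the negative eigenvalues of
$$
\begin{pmatrix}-D&\widehat G^*\\ \widehat G&J^{-1}\end{pmatrix}
$$
by taking the Schur complement of each diagonal block in turn. Sylvester's law of inertia gives
$$
d+n_-(L_t)=n_-(J^{-1})+n_+(X+S_\theta).
$$
In finite dimensions $N=n_-(L_t)-n_-(J^{-1})$, and the lemma follows. ∎

Consider a second triple $(\widetilde H_0,\widetilde G,\widetilde J)$ on the same $\mathcal H$, with associated operators $\widetilde H$ and $\widetilde T(z)$. Its auxiliary space may differ from $\mathcal K$. Put
$$
\varepsilon=\max\bigl\{\|\arctan H-\arctan\widetilde H\|,\ \|\arctan H_0-\arctan\widetilde H_0\|\bigr\}. \tag{5}
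$$

**Lemma 2.** *If $\arctan\tilde t-\arctan t>2\varepsilon$, then*
$$
N(\tilde t;\widetilde T(i),\widetilde J)\le N(t;T(i),J). \tag{6}
$$

*Proof.* For $0\le s\le1$, put
$$
a_s=(1-s)\arctan X+s\arctan\widetilde X,\qquad
\theta_s=(1-s)\arctan t+s\arctan\tilde t .
$$
With dots denoting derivatives in $s$, we have $\|a_s\|<\pi/2$, $\|\dot a_s\|=\varepsilon$ and $\dot\theta_s>2\varepsilon$. The Hermitian matrices
$$
X_s=\tan a_s,\qquad M_s=X_s+S_{\theta_s}
$$
depend analytically on $s$. By Lemma 1, we must show that $n_+(M_1)\le n_+(M_0)$.

The resolvent $\rho_s=(X_s-i)^{-1}$ equals $\frac i2(I+e^{-2ia_s})$. Duhamel's formula for the derivative of the exponential gives $\|\dot\rho_s\|\le\varepsilon$. Since $\dot X_s=-(X_s-i)\dot\rho_s(X_s-i)$, we obtain
$$
\langle\dot X_su,u\rangle\le\varepsilon\bigl(\|u\|^2+\|X_su\|^2\bigr).
$$
If $M_su=0$ and $u\ne0$, then $X_su=-S_{\theta_s}u$, and (4) yields
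$$
\langle\dot M_su,u\rangle\le\bigl(\varepsilon-\tfrac12\dot\theta_s\bigr)\bigl(\|u\|^2+\|S_{\theta_s}u\|^2\bigr)<0 .
$$

By Rellich's theorem, the eigenvalues $m_j(s)$ of $M_s$ and corresponding unit eigenvectors $u_j(s)$ can be chosen analytic, and $\dot m_j=\langle\dot M_su_j,u_j\rangle$. So each $m_j$ has negative derivative at each of its zeros. Consequently $m_j(1)>0$ implies $m_j(0)>0$. ∎

## 4. From matrices to operators

Call an admissible triple *elementary* if $H_0$ and $J$ have finite spectra and $G$ is bounded and of finite rank.

**Lemma 3.** *For any admissible triple, the four operators $J$, $T(i)$, $\arctan H_0$ and $\arctan H$ can be approximated simultaneously in norm by those of an elementary triple whose first entry is a function of $H_0$.*

*Proof. Step 1: replacing $G$ and $J$.* Let $E_n=E_{H_0}([-n,n])$, and let $P_n$ be finite rank orthogonal projections in $\mathcal K$ tending strongly to $I$. Then $G_n=P_nGE_n$ is bounded and of finite rank, and $K_n=P_nKE_n\to K$ in norm. Choose invertible self-adjoint operators $J_n$ with finite spectra such that $J_n\to J$ in norm. Let $H_n$ and $T_n$ correspond to $(H_0,G_n,J_n)$.

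For $s\ge1$ we have $\|\Lambda R_0(is)\|\le\sqrt2$, so $T_n(is)\to T(is)$ uniformly in $s\geq 1$. As $s\to\infty$, $\Lambda R_0(is)\to0$ strongly, so $T(is)\to0$ in norm. Hence $(J^{-1}+T(is))^{-1}$ is bounded on $[1,\infty)$. It follows that
$$
w_n:=\sup_{s\ge1}\bigl\|K_n^*(J_n^{-1}+T_n(is))^{-1}K_n-K^*(J^{-1}+T(is))^{-1}K\bigr\|\longrightarrow0 .
$$
For real $x$,
$$
\arctan x=\int_1^\infty\operatorname{Re}\frac1{x-is}\,ds,\qquad
\int_1^\infty\frac{|x|+1}{x^2+s^2}\,ds\le\frac\pi2+1<3 .
$$
Use the spectral theorem and (1), with $GR_0(z)=K\Lambda^{1/2}R_0(z)$. We get
$$
\bigl|\langle(\arctan H_n-\arctan H)u,u\rangle\bigr|
\le w_n\int_1^\infty\|\Lambda^{1/2}R_0(is)u\|^2\,ds\le3w_n\|u\|^2. \tag{7}
$$
Thus $\arctan H_n\to\arctan H$ in norm.

*Step 2: replacing $H_0$.* Fix $n$. Let $\phi_m(x)$ be the point of $\{k/m:k\in\mathbb Z,\ |k|\le m^2\}$ nearest to $x$, with ties rounded down. The triple $(\phi_m(H_0),G_n,J_n)$ is elementary. As $m\to\infty$,
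$$
\arctan\phi_m(x)\to\arctan x,\qquad(\phi_m(x)-i)^{-1}\to(x-i)^{-1}
$$
uniformly on $\mathbb R$. This gives the required approximation of $\arctan H_0$ and of $T_n(i)$.

The subspace $\operatorname{Ran}E_n$ reduces both $\phi_m(H_0)+G_n^*J_nG_n$ and $H_n$. On this subspace they are bounded, and the former converges to the latter in norm. On its complement they equal $\phi_m(H_0)$ and $H_0$. On both parts, therefore, the arctangents converge in norm. ∎

**Proposition 4.** *Take two admissible triples on $\mathcal H$ such that the spectral projections of $H_0$ and $\widetilde H_0$ commute, and define $\varepsilon$ by (5). Let $t$ be regular for $(T(i),J)$ and $\tilde t$ regular for $(\widetilde T(i),\widetilde J)$. If $\arctan\tilde t-\arctan t>2\varepsilon$, then (6) holds.*

*Proof.* By Lemma 3 and (N1), we may assume that both triples are elementary and that $H_0$, $\widetilde H_0$ commute. Let $\mathcal H'$ be the sum of the projections of $\operatorname{Ran}G^*+\operatorname{Ran}\widetilde G^*$ onto the finitely many joint eigenspaces of $H_0$ and $\widetilde H_0$. This space is finite dimensional, contains both ranges, and reduces $H_0$, $\widetilde H_0$, $H$ and $\widetilde H$.

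Likewise, $\operatorname{Ran}G$ lies in a finite dimensional space $\mathcal K'$ reducing $J$. This space reduces $T(i)$, which vanishes on its complement. Choose $\widetilde{\mathcal K}'$ in the same way. Restricting the triples to these spaces preserves both indices and does not increase $\varepsilon$. Now apply Lemma 2. ∎

## 5. Invertibility on the real axis

**Lemma 5.** *For an admissible triple, $J^{-1}+T(\lambda+i0)$ is invertible for almost every $\lambda$ at which the norm limit exists.*

*Proof.* Put $C(z)=J^{-1}+T(z)$, and fix finite rank orthogonal projections $P_n\to I$ strongly. In the upper half-plane $\operatorname{Im}C(z)\ge0$, so the analytic functions $-\langle C(z)^{-1}u,u\rangle$ have nonnegative imaginary part. By Fatou's theorem and polarisation, for almost every $\lambda$ each of the matrices $P_nC(\lambda+iy)^{-1}P_n$ has a finite limit as $y\downarrow0$.

Fix such a $\lambda$ for which $C=C(\lambda+i0)$ exists. Since $\ker C$ is finite dimensional, some $P=P_n$ is injective on it. If $(C+iP)u=0$, taking the imaginary part of the quadratic form gives $Pu=0$. Then $Cu=0$, and so $u=0$. By the Fredholm alternative, $C+iP$ is invertible. Therefore
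$$
PC(z)^{-1}=\bigl(P+iPC(z)^{-1}P\bigr)(C(z)+iP)^{-1}
$$
stays bounded as $z=\lambda+iy\to\lambda$. For $u\in\ker C$ we obtain $Pu=PC(z)^{-1}C(z)u\to0$, whence $u=0$. By the Fredholm alternative again, $C$ is invertible. ∎

## 6. The trace class case

This section reproves the formula of Gesztesy and Makarov. The use of an operator logarithm follows [GM]; related continuity statements appear in [P1] and [GM].

**Proposition 6.** *Let $G\in\mathfrak S_2$ and $J=J^*=J^{-1}$. Then (3) holds with $f(x)=x$ for almost every $\lambda\in\mathbb R$, and the integral converges absolutely.*

*Proof.* Let $\mathcal T$ be the set of compact operators $T=A+iB$ with $A=A^*$, $0\le B\in\mathfrak S_1$ and $J+T$ invertible. Give it the metric $\|A-A'\|+\|B-B'\|_{\mathfrak S_1}$, and put
$$
\Phi(T)=\int_{\mathbb R}N(t;T,J)\,\frac{dt}{1+t^2}.
$$

*Step 1: $\Phi$ is well defined and continuous on $\mathcal T$.* Let $\nu(Y)$ count the eigenvalues of $Y$ of modulus greater than $1/3$. On each of the two subspaces in the definition of the index,
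$$
|\langle(A+tB)u,u\rangle|\ge\|u\|^2 .
$$
On a subspace of codimension at most $\nu(A)+\nu(tB)$, the same expression is at most $\frac23\|u\|^2$. Hence $|N(t;T,J)|\le\nu(A)+\nu(tB)$. Summing over the eigenvalues of $B$ gives
$$
\int_{\mathbb R}\nu(tB)\,t^{-2}\,dt=6\operatorname{Tr}B,
$$
so the integral defining $\Phi$ converges absolutely.

Let $T_n\to T$ in $\mathcal T$. The integrands converge almost everywhere by (N1) and (N2). They have the majorants
$$
\frac{\sup_k\nu(A_k)}{1+t^2}+\frac{\nu(tB_n)}{t^2},
$$
where the supremum is finite because $A_k\to A$ in norm. These majorants converge almost everywhere. Their integrals converge to the integral of their limit, because $\operatorname{Tr}B_n\to\operatorname{Tr}B$. The generalised dominated convergence theorem gives $\Phi(T_n)\to\Phi(T)$.

*Step 2: for $T\in\mathcal T\cap\mathfrak S_1$, the number $\Phi(T)$ is an argument of $\det(I+JT)$.* Choose finite rank orthogonal projections $P_n\to I$ commuting with $J$. Then $P_nTP_n\to T$ in $\mathfrak S_1$, so by Step 1 it suffices to treat $\dim\mathcal K<\infty$.

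For $\operatorname{Im}\tau>0$, the matrix $L_\tau=J+A+\tau B$ has nonnegative imaginary part. It is invertible, since $L_\tau u=0$ implies $Bu=0$ and then $(J+T)u=0$. Let
$$
h(\tau)=\operatorname{Im}\operatorname{Tr}\log L_\tau
$$
be the sum of the arguments of its eigenvalues, each taken in $[0,\pi]$. This is a bounded harmonic function, with boundary value $\pi n_-(L_t)$ at every regular $t$. Poisson's formula gives $h(i)=\Phi(T)+\pi n_-(J)$. The claim follows because $\det(I+JT)=(-1)^{n_-(J)}\det L_i$.

*Step 3.* The path $y\mapsto T(\lambda+iy)$, $y>0$, lies in $\mathcal T$, is continuous in $\mathfrak S_1$, and tends to $0$ as $y\to\infty$. Also $\Phi(0)=0$ and
$$
\det(I+JT(z))=\det(I+G^*JGR_0(z)).
$$
Thus $\Phi(T(\lambda+iy))$ is exactly the branch of the argument in Krein's formula. By the Birman–Entina theorem and Lemma 5, $T(\lambda+iy)\to T(\lambda+i0)$ in $\mathcal T$ for almost every $\lambda$. Step 1 now gives $\pi\xi(\lambda;H,H_0)=\Phi(T(\lambda+i0))$. ∎

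## 7. Proof of the theorem

Put $V=f(H)-f(H_0)$ and
$$
(\widetilde H_0,\widetilde G,\widetilde J)=\bigl(f(H_0),\,|V|^{1/2},\,\operatorname{sign}V\bigr),
$$
with $\operatorname{sign}0=1$. This triple is admissible and $\widetilde H=f(H)$. By Lemma 5 and Proposition 6, there is a null set $Z$ such that for $\kappa\notin Z$ the limit $\widetilde T(\kappa+i0)$ exists, $\widetilde J+\widetilde T(\kappa+i0)$ is invertible, and the formula of Proposition 6 holds at $\kappa$.

**Step 1: null sets.** Every point where (F) holds belongs to one of the sets
$$
\Omega_k=\{\lambda\in\Omega:\ |f(x)-f(\lambda)|\ge|x-\lambda|/k\ \text{ for all }x\in\Omega\text{ with }|x-\lambda|\le1/k\},\quad k\in\mathbb N .
$$
On the intersection of $\Omega_k$ with an interval of length $1/k$, the function $f$ has a Lipschitz inverse. Hence $f(\lambda)\notin Z$ for almost every $\lambda$ satisfying (F).

By Lemma 5, it therefore suffices to prove (3) at a point $\lambda$ where (F) holds, $f(\lambda)\notin Z$, and $J^{-1}+T(\lambda+i0)$ exists and is invertible. Fix such a point.

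**Step 2: rescaling.** For $y>0$ put $\tilde y=f'(\lambda)y$, and consider the admissible triples
$$
\Bigl(\frac{H_0-\lambda}{y},\ \frac{G}{\sqrt y},\ J\Bigr),\qquad
\Bigl(\frac{f(H_0)-f(\lambda)}{\tilde y},\ \frac{\widetilde G}{\sqrt{\tilde y}},\ \widetilde J\Bigr).
$$
Their sandwiched resolvents at $i$ are $T(\lambda+iy)$ and $\widetilde T(f(\lambda)+i\tilde y)$. By (1), their perturbed operators are $(H-\lambda)/y$ and $(f(H)-f(\lambda))/\tilde y$. So their distance (5) is at most
$$
\varepsilon(y)=\sup_{x\in\Omega}\Bigl|\arctan\frac{x-\lambda}{y}-\arctan\frac{f(x)-f(\lambda)}{f'(\lambda)\,y}\Bigr| .
$$
We claim that
$$
\varepsilon(y)\to0\quad\text{as }y\downarrow0. \tag{8}
$$
For $a,b$ of the same sign, $|\arctan a-\arctan b|\le\frac12|\log(a/b)|$. By differentiability at $\lambda$, the supremum over $|x-\lambda|\le\eta$ is therefore small when $\eta$ is small, uniformly in $y$. On $|x-\lambda|>\eta$, both arctangents tend uniformly to $\frac\pi2\operatorname{sign}(x-\lambda)$ by (2). This proves (8).

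**Step 3: equality of the integrands.** Write
$$
N_y(t)=N(t;T(\lambda+iy),J),\qquad
\widetilde N_y(t)=N(t;\widetilde T(f(\lambda)+i\tilde y),\widetilde J),
$$
and let $N_0$, $\widetilde N_0$ denote the indices formed from the boundary values. By (N2), almost every $t$ is regular for both boundary values. Fix such a $t$. By (N1), choose $\gamma>0$ so that $t\pm\gamma$ are also regular and $N_0(t\pm\gamma)=N_0(t)$.

For small $y$, (8) and (N1) allow us to apply Proposition 4 to the rescaled triples in both orders. This gives
$$
N_y(t+\gamma)\le\widetilde N_y(t)\le N_y(t-\gamma).
$$
Letting $y\downarrow0$ and using (N1), we obtain $\widetilde N_0(t)=N_0(t)$. Since $f(\lambda)\notin Z$,
$$
\xi(f(\lambda);f(H),f(H_0))=\frac1\pi\int_{\mathbb R}\frac{\widetilde N_0(t)}{1+t^2}\,dt=\frac1\pi\int_{\mathbb R}\frac{N_0(t)}{1+t^2}\,dt,
$$
and the integrals converge absolutely. This is (3).

**Step 4: the last assertion.** If $Y=GE_{H_0}(\delta)\in\mathfrak S_2$, then
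$$
T(z)=YR_0(z)Y^*+K\Lambda R_0(z)E_{H_0}(\mathbb R\setminus\delta)K^* .
$$
The first term has norm boundary values almost everywhere by the Birman–Entina theorem. The second extends analytically across $\delta$. Hence $T(\lambda+i0)$ exists for almost every $\lambda\in\delta$, and the first assertion applies. ∎
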